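# Sharp asymptotics for extreme cusp excursions on hyperbolic orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every non-compact hyperbolic orbifold of finite volume, we expand the probability that a geodesic stays below height $u$ up to time $T$, uniformly in $T\ge0$. It follows that the exact rate of convergence in the extreme value law and in the Poisson law for cusp excursions is $(\log T)/T$. We compute the terms of order $(\log T)/T$ and $1/T$. For the theta group this turns the limit theorem of Kim, Lee and Lim into an explicit expansion. We also obtain a Hensley-type dimension formula, beyond first order, for every non-uniform lattice in every dimension.

## 1. Introduction

### 1.1. Previous results

Let $m$ be the Liouville probability measure, and let $\gamma_v$ be the geodesic with initial vector $v$. For the theta group $\Theta$, whose quotient has two cusps, Kim, Lee and Lim [KLL, Theorem 1.2] proved that
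$$P_T(y):=m\Big\{v:\max_{0\le t\le T}d(\Theta i,\gamma_v(t))\le\log\frac{4Ty}{\pi^2}\Big\}\longrightarrow e^{-1/y}\qquad(T\to\infty).$$

Related results are as follows.

- Pollicott [P] treated the modular surface, and Baumgartner and Pollicott [BP] treated certain Bianchi orbifolds.
- Jaerisch, Kesseböhmer and Stratmann [JKS] treated cuspidal windings for essentially free Fuchsian groups.
- Dolgopyat, Fayad and Liu [DFL] proved a Poisson law for excursions into a given cusp of any finite-volume hyperbolic manifold.
- Gorodnik and Ouaggag [GO] proved Poisson laws along sparse sets of times on arithmetic quotients of $\mathrm{SO}(d+1,1)$.

To my knowledge, none of these results comes with a rate of convergence. Rates are known for continued fraction digits [GKR], but they are lost when the ergodic theorem is used to pass from digits to geodesic time.

On the dimension side, Hensley [He] showed that the numbers with partial quotients at most $N$ form a set of dimension
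$$1-\frac6{\pi^2N}-\frac{72\log N}{\pi^4N^2}+O(N^{-2}).$$
Das, Fishman, Simmons and Urbański [DFSU] expanded this dimension to all orders. Marchese [Ma] obtained a first-order formula for badly approximable points of Fuchsian lattices that satisfy a condition on Ford domains.

### 1.2. New results

Let $n\ge1$, and let $M=\Gamma\backslash\mathbb H^{n+1}$ be a non-compact orbifold of finite volume $V$. Fix a $\Gamma$-invariant family $\mathcal H$ of open horoballs, one at each parabolic fixed point. The horoballs may overlap. Let $H(u)$ denote $H$ shrunk by the signed distance $u$. The *height*
$$h(x)=\sup\{u: x\in H(u)\text{ for some }H\in\mathcal H\}$$
is a 1-Lipschitz function on $M$ with compact sublevel sets.

Let $\Gamma_H$ be the stabilizer of $H$. Put $A_H=\operatorname{vol}(\Gamma_H\backslash\partial H)$, and let $A$ be the sum of the $A_H$ over the cusps. Define
$$Z(s)=\sum_{[H,H']}\frac{e^{-s\,d(H,H')}}{|\Gamma_H\cap\Gamma_{H'}|}.$$
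The sum runs over $\Gamma$-orbits of ordered pairs of distinct horoballs, and $d(H,H')$ is their signed distance. Lemma 2 shows that $Z$ converges for $s>n$ and has a simple pole at $s=n$. Set
$$c_n=\int_{\mathbb R}\frac{dt}{\cosh^n t},\qquad b=\frac{d}{ds}\log\big((s-n)Z(s)\big)\Big|_{s=n},$$
$$\lambda=\lambda(u)=\frac{A\,e^{-nu}}{n\,c_nV},\qquad \ell=\ell(u)=2u+2\log2+\frac2n-b .$$
Note that $c_1=\pi$. Finally, let
$$Q_u(T)=m\{v: h(\gamma_v(t))\le u\text{ for }0\le t\le T\}.$$
Implied constants depend only on $\Gamma$ and $\mathcal H$ unless indicated otherwise.

**Theorem A.** *For all sufficiently large $u$ and all $T\ge0$,*
$$\log Q_u(T)=-(\lambda+\ell\lambda^2)T-c_n\lambda+O\big(u^2\lambda^2(1+e^{-u}T)\big).\tag{1.1}$$
*If $n=1$, there is moreover a constant $\beta$ such that*
$$\log Q_u(T)=-\Big(\lambda+\ell\lambda^2+\big(\tfrac32\ell^2+\beta\big)\lambda^3\Big)T-\pi\lambda+O\big(u^2\lambda^2+u^3\lambda^4T\big).\tag{1.2}$$

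No relation between $u$ and $T$ is assumed, so large deviations are included. In particular, as $u\to\infty$, we have $Q_u(T)\sim e^{-\lambda T}$ if and only if $u\lambda^2T\to0$.

For a geodesic $\gamma$ and a compact interval $I$, possibly a point, let $N_u(\gamma,I)$ be the number of horoballs $H(u)$ met by a lift of $\gamma(I)$. For large $u$ this is the number of excursions above height $u$. We write $N_u(I)$ for the resulting random variable under $m$.

**Theorem B.** *Fix $\Lambda>0$. Uniformly for large $u$, $0\le T\le\Lambda/\lambda$ and complex $|z|\le1$,*
$$\mathbb E\,z^{N_u([0,T])}=\exp\big((z-1)\lambda(T+c_n)-(z-1)^2\ell\lambda^2T\big)+O_\Lambda(u^2e^{-u}\lambda).\tag{1.3}$$
*Consequently, if $\tau>0$ is fixed and $u$ is defined by $\lambda T=\tau$, then for all $k\ge0$*
$$m\{N_u([0,T])=k\}=\frac{e^{-\tau}\tau^k}{k!}\Big(1+\frac{c_n(k-\tau)-\ell\,\big((k-\tau)^2-k\big)}{T}\Big)+O_\tau\Big(\frac{\log^2T}{T^{1+1/n}}\Big).\tag{1.4}$$

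In (1.4) we have $\ell=\frac2n\log T+O_\tau(1)$, so the rate of convergence is exactly $(\log T)/T$. Summing over $k<r$ gives the expansion for the $r$-th highest excursion.

Let $\gamma_0$ be Euler's constant, and put $\kappa_0=1-\gamma_0+\zeta'(2)/\zeta(2)$.

**Corollary C.** *Let $n=1$ and $x_0\in M$. Let $\mathcal H$ consist of the largest horoballs at the parabolic fixed points that contain no lift of $x_0$. Then (1.1) also holds with $d(x_0,\cdot)$ in place of $h$. For the theta group, locally uniformly in $y>0$,*
$$P_T(y)=e^{-1/y}\Big(1-\frac{2\log(Ty)+\kappa_\Theta+\pi y}{y^2\,T}+O\Big(\frac{\log^2T}{T^2}\Big)\Big),$$
*where $\kappa_\Theta=2\kappa_0+\frac{31}{6}\log2-4\log\pi\approx-1.292$.*

Let $\mathrm{Bad}_u\subset\partial\mathbb H^{n+1}$ be the set of endpoints of geodesic rays along which $\limsup_{t\to\infty}h\le u$.

**Theorem D.** *As $u\to\infty$,*
$$\dim_H\mathrm{Bad}_u=n-\lambda-\ell\lambda^2+O(u^2e^{-u}\lambda^2).$$
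*If $n=1$, the remainder equals $-(\frac32\ell^2+\beta)\lambda^3+O(u^3\lambda^4)$. In particular,*
$$\dim_H\Big\{x\in\mathbb R\setminus\mathbb Q:\limsup_{q\to\infty}\frac1{q\|qx\|}\le t\Big\}=1-\frac6{\pi^2t}-\frac{72(\log t+\kappa_0)}{\pi^4t^2}+O\Big(\frac{\log^2t}{t^3}\Big).$$

For the modular group, the coefficients of $t^{-1}$, $t^{-2}\log t$ and $t^{-3}\log^2t$ agree with those obtained for bounded partial quotients in [He] and [DFSU].

### 1.3. Method

We use no symbolic coding. On time intervals of length comparable to $u$, we compute the factorial moments of $N_u$ geometrically (§4). Counts on non-adjacent intervals of this length are nearly independent (§3). A linear recursion then extends the short-time expansion to all times, with *relative* errors (§5).

The recursion is modelled on Haiman's treatment of maxima of 1-dependent sequences [Ha]. We also use Margulis's thickening argument [KM1], Sullivan's disjoint-horoball estimate [S], and a covering argument that goes back to Furstenberg [F].

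## 2. Preliminaries

**Normalization.** Passing to a subgroup of finite index multiplies $V$, $A$ and $Z$ by the index. It changes none of $\lambda$, $\ell$, $\mathrm{Bad}_u$ or the laws under study. By Selberg's lemma, we may therefore assume in proving Theorems A, B and D that $\Gamma$ is torsion-free and preserves orientation.

Replacing each $H$ by $H(c)$ replaces $u,A,b$ by $u-c,\ Ae^{-nc},\ b-2c$. This preserves $\lambda$ and $\ell$. So we may also assume that the horoballs $H(-2)$ are pairwise disjoint.

We use the upper half-space $\{(\xi,y):\xi\in\mathbb R^n,\ y>0\}$. When working at a given cusp, we conjugate so that $H=\{y>1\}$. We then let $\mathcal F_H\subset\mathbb R^n$ be a bounded fundamental domain for $\Gamma_H$; it has volume $A_H$. Let $\mathbb B$ be the open unit ball of $\mathbb R^n$.

**Exit vectors.** Let $u\ge-2$. A unit vector leaving $H(u)$ is determined by its horizontal component $w\in\mathbb B$, taken in an orthonormal frame, and its forward endpoint $\xi$. For fixed $w$, the point $\xi$ is a translate of the horizontal position of the base point.

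The Liouville flux through $\partial H(u)$ is proportional to area times cosine-weighted spherical measure. The latter projects to Lebesgue measure in $w$. Since $\operatorname{vol}S^n=nc_n\operatorname{vol}\mathbb B$, the flux measure on exit vectors in $T^1M$ is $\lambda\mathbb P^0$, where $\mathbb P^0$ is the following probability law:

- choose the cusp $[H]$ with probability $A_H/A$;
- choose $\xi\in\mathcal F_H$ and $w\in\mathbb B$ independently and uniformly.

Thus, for $f\ge0$,
$$\mathbb E\sum_{t\text{ exit time}}f(t,\dot\gamma(t))=\lambda\int_{\mathbb R}\mathbb E^0f(t,\cdot)\,dt.\tag{2.1}$$
Also $m\{h>u\}=Ae^{-nu}/(nV)=c_n\lambda$. A horoball met during $I$ is either left during $I$ or contains the final point. Hence
$$\mathbb E N_u(I)=\lambda(|I|+c_n).\tag{2.2}$$

**Stability.** If $d(\gamma(t),\gamma'(t))\le\epsilon$ on $I$, then
$$N_{u+\epsilon}(\gamma,I)\le N_u(\gamma',I)\le N_{u-\epsilon}(\gamma,I),\tag{2.3}$$
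and the corresponding subsets of $\mathcal H$ are nested. For a given level $u$, call $\gamma$ *$\epsilon$-stable on $I$* if the outer terms of (2.3) are equal. By (2.2), for $u\ge0$ and $0<\epsilon\le1$,
$$m\{\gamma\text{ is not $\epsilon$-stable on }I\}\ll\epsilon\lambda(|I|+1).\tag{2.4}$$

## 3. Equidistribution of excursion counts

Let $G=\operatorname{Isom}^+(\mathbb H^{n+1})$, and write $m$ also for the Haar probability measure on $\Gamma\backslash G$. Put $o=(0,1)$. Let $a_t$ be dilation by $e^{-t}$, let $\mathbf n_\xi$ be translation by $\xi$, and let $P$ be the stabilizer of the boundary point $0$. Write $\gamma_g(t)=ga_to$. Then
$$a_t\mathbf n_\xi=\mathbf n_{e^{-t}\xi}a_t,\qquad d\big(\gamma_{g\mathbf n_\xi}(t),\gamma_g(t)\big)\le e^t|\xi| .$$

Let $B_\epsilon$ be the $\epsilon$-ball about the identity for a left-invariant Riemannian metric on $G$. For small $\epsilon$, every element of $B_\epsilon$ has the form $\mathbf n_\xi p$ with $\xi=O(\epsilon)$ and $p\in P\cap B_{O(\epsilon)}$. If $p\in P\cap B_\epsilon$ and $t\ge0$, then $a_{-t}pa_t\in B_{O(\epsilon)}$. In particular, $\gamma_{gp}$ and $\gamma_g$ remain $O(\epsilon)$-close for all $t\ge0$.

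Our only analytic input is exponential mixing ([Mo]; see also [KM2, Corollary 3.5]). There are $l\in\mathbb N$ and $\eta_0>0$ such that, for smooth $f_1,f_2$ on $\Gamma\backslash G$ and $t\ge0$,
$$\Big|\int f_1(x)f_2(xa_t)\,dm-\int f_1\,dm\int f_2\,dm\Big|\ll e^{-\eta_0t}\|f_1\|_{C^l}\|f_2\|_{C^l}.\tag{3.1}$$
Derivatives are taken along left-invariant vector fields. The references use $L^2$-Sobolev norms, which these norms dominate.

In the next lemma, the intervals may be much longer than the waiting time $t$.

**Lemma 1.** *There are $K,\delta_0>0$ with the following property. Suppose that:*

- *$0<\delta\le\delta_0$, $t\ge K\log(1/\delta)$ and $u\ge0$;*
- *$g\in G$ satisfies $h(go)\le\log(1/\delta)$;*
- *$I_1,\dots,I_k\subset[0,\infty)$, with $k\le8$, are compact intervals of length at most $e^{nu}$;*
- *$\xi$ is uniform in a cube $\mathcal C$ centred at $0$ with side in $[\delta,1]$.*

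*Then $\gamma=\gamma_{g\mathbf n_\xi a_t}$ is $n\delta$-stable on every $I_i$ with probability $1-O(\delta)$. Moreover, the law of $\mathbf N=(N_u(\gamma,I_i))_{i\le k}$ is within $O(\delta)$, in total variation, of its law under $m$.*

*Proof.* Fix $S\subset\mathbb Z^k$. Let $E\subset\Gamma\backslash G$ be the set where $\mathbf N\in S$ and the geodesic is $n\delta$-stable on every $I_i$. Define $E'$ in the same way with $(n+1)\delta$. By (2.4),
$$m(E')\ge m\{\mathbf N\in S\}-O(\delta).$$
Put $\epsilon=\delta^2$. For $p\in P\cap B_{O(\epsilon)}$ and small $\delta_0$, (2.3) gives
$$xp\in E'\ \Longrightarrow\ x\in E.\tag{3.2}$$

Choose a smooth probability density $\psi$ supported in $B_\epsilon$, with $\|\psi\|_{C^l}\le\epsilon^{-O(1)}$. Let $g_1,g_2$ be independent with density $\psi$. For fixed $\xi\in\mathcal C$,
$$\mathbb P(\Gamma g\mathbf n_\xi g_1a_tg_2\in E')=\int f_1(x)f_2(xa_t)\,dm,$$
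where $f_1$ is the density of $\Gamma g\mathbf n_\xi g_1$ and $f_2(x)=\mathbb P(xg_2\in E')$.

The function $f_2$ is the convolution of an indicator function with $\psi$. The function $f_1$ is the $\Gamma$-periodization of a translate of $\psi$. At any point, its number of nonzero terms is at most the number of elements of $\Gamma$ that move $g\mathbf n_\xi o$ by at most $1$. This number is $O(1+e^{nh(go)})=O(\delta^{-n})$. Both $C^l$-norms are therefore at most $\delta^{-O(1)}$. For large $K$, (3.1) shows that the probability above is $m(E')+O(\delta)$.

Write $g_1=\mathbf n_{\xi_1}p_1$ and $(a_{-t}p_1a_t)g_2=\mathbf n_{\xi_2}p$. Then
$$g\mathbf n_\xi g_1a_tg_2=g\mathbf n_{\xi+\xi'}a_tp,\qquad \xi'=\xi_1+e^{-t}\xi_2=O(\epsilon),\qquad p\in P\cap B_{O(\epsilon)}.$$
Neither $\xi'$ nor $p$ depends on $\xi$. Translation by $\xi'$ changes the uniform measure on $\mathcal C$ by $O(\epsilon/\delta)=O(\delta)$ in total variation. Averaging over $\xi$ and using (3.2), we obtain
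$$\mathbb P(\Gamma g\mathbf n_\xi a_t\in E)\ge m\{\mathbf N\in S\}-O(\delta).$$
Apply this to $\mathbb Z^k$, to $S$, and to the complement of $S$. ∎

## 4. Short time intervals

For $w\in\mathbb B\setminus\{0\}$, put
$$t_0(w)=\operatorname{arccosh}\frac1{|w|},\qquad \phi(w)=\log\frac2{|w|},\qquad \chi(w)=\phi-t_0=\log\frac{2}{1+\sqrt{1-|w|^2}} .$$
If $w$ is uniform, then $\mathbb P(t_0>t)=\cosh^{-n}t$ for $t\ge0$. Hence
$$\mathbb E\phi=\log2+\tfrac1n,\qquad \mathbb E\chi=\log2+\tfrac1n-\tfrac12c_n.\tag{4.1}$$

### 4.1. Vertical geodesics

Let $H=\{y>1\}$ and $\sigma_\xi(s)=(\xi,e^{-s})$. Let $R_u(\xi,s)$ be the number of $H'\ne H$ such that $H'(u)$ meets $\sigma_\xi((-\infty,s])$.

The horoball $H'(u)$ has Euclidean diameter $D=e^{-d(H,H')-u}$. If it is based at $\xi'$ and $\xi=\xi'+Dw/2$ with $w\in\mathbb B$, then $\sigma_\xi$ enters it at time $d(H,H')+u+\chi(w)$. Unfolding gives
$$\frac1{A_H}\int_{\mathcal F_H}R_u(\xi,s)\,d\xi=\lambda(u)\,U_H(s-u),\tag{4.2}$$
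where
$$U_H(s)=\frac{\operatorname{vol}\mathbb B}{2^nA_H\lambda(0)}\sum_{H'\in\Gamma_H\backslash(\mathcal H\setminus\{H\})}e^{-nd(H,H')}\,\mathbb P\big(d(H,H')+\chi<s\big).$$
The function $U_H$ is nondecreasing, vanishes for $s\le0$, and does not depend on $u$. Put $U=\sum_{[H]}(A_H/A)U_H$.

**Lemma 2.** *There are $\eta>0$ and constants $\alpha_H$ such that*
$$U_H(s)=s-\alpha_H+O(e^{-\eta s})\qquad(s\ge0).$$
*The series $Z$ converges for $s>n$ and continues meromorphically near $n$, with a simple pole there. Moreover,*
$$\alpha:=\sum_{[H]}(A_H/A)\alpha_H=\mathbb E\chi-b .$$

*Proof.* For $s>0$ and $0\le r\le1$,
$$R_0(\xi,s+r)-R_0(\xi,s)=N_0(\sigma_\xi,[s,s+r])-N_0(\sigma_\xi,\{s\}).$$
For any geodesic, the difference on the right is $0$ or $1$. For large $s$, apply Lemma 1 with $u=0$, $t=s$ and $\delta=e^{-s/K}$. Together with (2.2), it shows that the mean of this difference over any unit cube is $\lambda(0)r+O(e^{-s/K})$.

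The difference is $\Gamma_H$-invariant, so its mean over $\mathcal F_H$ is the limit of its means over large cubes. Therefore
$$U_H(s+r)-U_H(s)=r+O(e^{-s/K}).$$
Summing this estimate proves the first assertion.

For $\sigma>0$, termwise integration gives
$$\int_0^\infty e^{-\sigma s}U(s)\,ds=C\sigma^{-1}Z(n+\sigma)\,\mathbb Ee^{-\sigma\chi}$$
with a constant $C>0$. The left side is $\sigma^{-2}-\alpha\sigma^{-1}$ plus a function holomorphic for $\operatorname{Re}\sigma>-\eta$. Hence
$$C\sigma Z(n+\sigma)=1+(\mathbb E\chi-\alpha)\sigma+O(\sigma^2),$$
which proves the remaining assertions. ∎

### 4.2. Factorial moments

Put $M_j(W)=\mathbb E\binom{N_u([0,W])}{j}$ and $W'=W+c_n$. By (2.2), $M_1(W)=\lambda W'$.

**Lemma 3.** *There are constants $K_1,\beta_2,\beta_3,\beta_4$ such that the following hold for large $u$.*

*(a) For $W\ge1$ and $j\ge1$, we have $M_j(W)\ll_j(\lambda W)^j$.*

*(b) For $W\ge K_1u$,*
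$$M_2(W)=\lambda^2\big(\tfrac12(W'-\ell)^2+\beta_2+O(W^2e^{-2u})\big).$$

*(c) For $n=1$ and $W\ge K_1u$,*
$$M_3(W)=\lambda^3\big(\tfrac16(W'-2\ell)^3+\beta_3(W'-2\ell)+\beta_4+O(W^3e^{-u})\big).$$

*Proof.* Consider the geodesic leaving $H(u)$ with data $(\xi,w)$. It is a semicircle of radius $r=e^u/|w|$. Parametrized from its top, it is
$$\gamma(t)=\Big(\xi-r(1-\tanh t)\frac w{|w|},\ \frac r{\cosh t}\Big),$$
and it leaves $H(u)$ at time $t_0(w)$. Since $\sigma_\xi(t-u-\phi)=(\xi,2re^{-t})$,
$$d\big(\gamma(t),\sigma_\xi(t-u-\phi)\big)\le e^{-t}+\log(1+e^{-2t})\le2e^{-t}\qquad(t\ge0).$$

Let $R^+(t)$ count the horoballs $H'(u)\ne H(u)$ met by $\gamma([0,t])$, with $R^+(t)=0$ for $t<0$. In forward time, $\gamma$ can meet such a horoball only when $t\ge2u$. The point $\sigma_\xi(s)$ can lie in one only when $s\ge u$, which again corresponds to $t\ge2u$. With $\epsilon=2e^{-2u}$, it follows that
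$$R_{u+\epsilon}(\xi,t-u-\phi)\le R^+(t)\le R_{u-\epsilon}(\xi,t-u-\phi).\tag{4.3}$$
Count $j$-element sets of excursions by the exit time of their first member. By (2.1), for $j\ge2$,
$$M_j(W)=\lambda\int_0^W\mathbb E^0\binom{R^+(t_0+t)}{j-1}\,dt.\tag{4.4}$$

*(a)* In (4.4) we have $R^+(t_0+t)\le R_{u-1}(\xi,W)$. So it suffices to prove
$$\int_{\mathcal F_H}\binom{R_u(\xi,W)}{j}\,d\xi\ll_j(We^{-nu})^j.\tag{4.5}$$

For $H'\neq H$ with base point $\xi'$ and diameter $D'\le1$, define the shadow $S'=B(\xi',e^{-u}D'/2)$. If $R_u(\xi,W)$ counts $H'$, then $\xi\in S'$ and $D'\ge e^{-W}$. We consider only horoballs with $D'\ge e^{-W}$.

Disjointness gives $|\xi'-\xi''|^2\ge D'D''$. Consider the horoballs based in a given ball of radius $\varrho$ and having diameter at most $\varrho$. Those with diameter in $(e^{-i-1},e^{-i}]$ have $e^{-i-1}$-separated base points, so there are $O((\varrho e^i)^n)$ of them. There are $O(W)$ relevant values of $i$. The shadows of all these horoballs therefore have total volume $O(We^{-nu}\varrho^n)$.

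In particular, the shadows meeting $\mathcal F_H$ have total volume $O(We^{-nu})$. Next, suppose that $H''\ne H'$, $D''\le D'$ and $S''\cap S'\ne\emptyset$. Then
$$D''\le|\xi'-\xi''|\le e^{-u}D'.$$
For given $H'$, such shadows $S''$ thus have total volume $O(We^{-nu}\operatorname{vol}S')$.

Order each $j$-element set by decreasing diameter, and bound the volume of the intersection of its shadows by that of the last shadow. Summing successively gives (4.5).

*(b)* By (4.2)–(4.4), $M_2(W)$ lies between the two numbers
$$\lambda(u)\lambda(u\pm\epsilon)F_2(W-2u\mp\epsilon),\qquad\text{where}\quad F_2(x)=\int_0^x\mathbb E\,U(s-\chi)\,ds .$$
By Lemma 2, $F_2(x)=\frac12(x-\kappa)^2+\beta_2+O(e^{-\eta x})$ for a constant $\beta_2$, where by (4.1)
$$\kappa=\alpha+\mathbb E\chi=2\mathbb E\chi-b=\ell-2u-c_n .$$
Since $W-2u-\kappa=W'-\ell$, part (b) follows for large $K_1$.

*(c)* Now $\Gamma_H$ is generated by translation by $A_H$. The backward endpoint of $\gamma$ is $\xi-\Delta$, where $\Delta=2e^u/w$. The backward count $R^-$ satisfies (4.3) with $\xi-\Delta$ in place of $\xi$. Counting triples by their middle member gives
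$$M_3(W)=\lambda\,\mathbb E^0\int_{\mathbb R}R^-(t)R^+(W-t)\,dt .$$

The variable $\Delta$ has density $e^u/\Delta^2$ on $|\Delta|>2e^u$. Cut this range into intervals of length $A_H$. On each interval, the density varies by a factor $1+O(e^{-u})$, and $\phi=\log|\Delta|-u$ varies by $O(e^{-u})$. If $\Delta$ is uniform on such an interval, then $\xi$ and $\xi-\Delta$ are independent and uniform modulo $A_H$.

By (4.2), (4.3) and monotonicity, $M_3(W)$ therefore lies between the two numbers
$$(1\pm Ce^{-u})\lambda^3F_3(W-4u\pm Ce^{-u}),\qquad\text{where}\quad F_3(x)=\sum_{[H]}\frac{A_H}A\,\mathbb E\,(U_H*U_H)(x-2\phi).$$
By Lemma 2, $(U_H*U_H)(x)$ equals $x^3/6-\alpha_Hx^2$ plus an affine function, up to an exponentially small error as $x\to\infty$. Since $\phi$ has an exponential tail, there are constants $\beta_3,\beta_4$ and $\eta'>0$ with
$$F_3(x)=\tfrac16(x-\kappa')^3+\beta_3(x-\kappa')+\beta_4+O(e^{-\eta'x}),$$
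where $\kappa'=2\alpha+2\mathbb E\phi=2\kappa+c_1$. Since $W-4u-\kappa'=W'-2\ell$, part (c) follows for large $K_1$. ∎

### 4.3. The generating function

Let $|z|\le1$, with the convention $0^0=1$. Put $\omega=z-1$ and $\nu=u\lambda$. We treat two cases together.

- **Case I** (any $n$): $J=2$, $\ \rho=u^3e^{-u}\lambda^2$, $\ \mathfrak b=\omega\lambda-\omega^2\ell\lambda^2$.
- **Case II** ($n=1$): $J=3$, $\ \rho=u^4\lambda^4$, $\ \mathfrak b=\omega\lambda-\omega^2\ell\lambda^2+\omega^3(\frac32\ell^2+\beta)\lambda^3$, where $\beta=\beta_3-\beta_2$.

In both cases $\nu^{J+1}\ll\rho$.

**Lemma 4.** *Fix $K_2>K_1$. There is a number $\mathfrak a=\omega c_n\lambda+O(\nu^2)$, independent of $W$, such that for $K_1u\le W\le K_2u$,*
$$\mathbb E\,z^{N_u([0,W])}=e^{\mathfrak a+\mathfrak bW}+O_{K_2}(\rho).$$

*Proof.* Taylor's formula on the segment from $1$ to $z$ gives
$$\Big|z^N-\sum_{j\le J}\binom Nj\omega^j\Big|\le2^{J+1}\binom N{J+1}.\tag{4.6}$$
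By Lemma 3(a), the logarithm of the expectation is therefore
$$\omega M_1+\omega^2\big(M_2-\tfrac12M_1^2\big)+\omega^3\big(M_3-M_1M_2+\tfrac13M_1^3\big)+O(\nu^4).$$
By Lemma 3(b),
$$M_2-\tfrac12M_1^2=\lambda^2\big(-\ell W'+\tfrac12\ell^2+\beta_2\big)+O(\rho).$$
In Case I, the cubic term is $O(\nu^3)=O(\rho)$. In Case II, Lemma 3(b) and (c) give
$$M_3-M_1M_2+\tfrac13M_1^3=\lambda^3\Big(\big(\tfrac32\ell^2+\beta\big)W'-\tfrac43\ell^3-2\beta_3\ell+\beta_4\Big)+O(\rho).$$
Collect the terms that do not involve $W$ into $\mathfrak a$. ∎

## 5. Proof of Theorems A and B

Put $\delta=\lambda^4$, so that $\delta\ll\rho$. Fix $K_3\ge\max(K_1,1)$ such that $K_3u\ge K\log(1/\delta)$ for all large $u$.

If $T\le2K_3u$, then (4.6) with $J=1$ and Lemma 3(a) give
$$\mathbb Ez^{N_u([0,T])}=1+\omega\lambda(T+c_n)+O(\nu^2).$$
This proves (1.1)–(1.3) in that range. From now on let $T\ge K_3u$. Write $T=k_0L$, with $k_0$ an integer and $K_3u\le L\le2K_3u$. Put $I_k=[(k-1)L,kL]$.

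### Step 1. An adapted version of the counts

Choose $g$ according to Haar measure on a fundamental domain for $\Gamma$ in $G$. Independently, choose $\xi$ uniformly in $[0,1)^n$. Modulo $\Gamma$, the geodesic $\gamma=\gamma_{g\mathbf n_\xi}$ has law $m$. Define
$$X_1=N_u(\gamma,I_1),\qquad X_k=N_u(\gamma,I_k)-N_u(\gamma,\{(k-1)L\})\quad(k\ge2).$$
By convexity of horoballs, $X_1+\dots+X_k=N_u(\gamma,[0,kL])$.

For $k\ge1$, let $\xi_k$ be the centre of the dyadic cube containing $\xi$ whose side lies in $[\delta e^{-kL},2\delta e^{-kL})$. Put $\gamma_k=\gamma_{g\mathbf n_{\xi_k}}$. The $\sigma$-algebras $\mathcal G_k=\sigma(g,\xi_k)$ increase, and
$$d(\gamma(t),\gamma_k(t))\le n\delta\qquad(t\le kL).\tag{5.1}$$
Let $\tilde X_1=N_u(\gamma_1,I_1)$. For $k\ge2$, let $\tilde X_k$ be the number of horoballs $H(u)$ that meet $\gamma_k(I_k)$ and do not contain $\gamma_{k-1}((k-1)L)$. These variables have three properties.

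**(i)** The variable $\tilde X_k$ is $\mathcal G_k$-measurable. By (5.1), it equals $X_k$ whenever $\gamma$ is $n\delta$-stable on $I_k$ and on $\{(k-1)L\}$. By (2.4), $\mathbb P(\tilde X_k\ne X_k)\ll\delta$.

**(ii)** We have $\tilde X_1=\dots=\tilde X_k=0$ if and only if $h\le u$ on each of $\gamma_1(I_1),\dots,\gamma_k(I_k)$. This follows by induction on $k$.

**(iii)** On the event $h(\gamma_k(kL))\le\log(1/\delta)$, the conditional law of $(\tilde X_{k+2},\dots,\tilde X_{k+5})$ given $\mathcal G_k$ is within $O(\delta)$, in total variation, of the law of $(X_2,\dots,X_5)$.

To prove (iii), write
$$g\mathbf n_\xi a_{(k+1)L}=(g\mathbf n_{\xi_k}a_{kL})\,\mathbf n_{e^{kL}(\xi-\xi_k)}\,a_L .$$
Given $\mathcal G_k$, the vector $e^{kL}(\xi-\xi_k)$ is uniform in a cube centred at $0$ with side in $[\delta,2\delta)$. Apply Lemma 1 with $t=L$ to the intervals $I_1,\dots,I_4$ and their left endpoints. Then use the stability criterion in (i).

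### Step 2. A recursion

Put
$$\Pi_k=z^{\tilde X_1+\dots+\tilde X_k},\qquad q_k=\mathbb E\Pi_k,\qquad Y_k=1-z^{\tilde X_k}.$$
Put $\mu_0=1$ and $\mu_j=\mathbb E\prod_{i=2}^{j+1}(1-z^{X_i})$. For $1\le j\le4$, Lemma 3(a) gives
$$|\mu_j|\le\mathbb E\prod_{i=2}^{j+1}|1-z^{X_i}|\le2^jM_j(jL)\ll\nu^j.\tag{5.2}$$
Iterating $\Pi_k=\Pi_{k-1}-\Pi_{k-1}Y_k$ gives
$$\Pi_k=\sum_{j=0}^J(-1)^j\,\Pi_{k-j-1}\,Y_{k-j+1}\cdots Y_k+(-1)^{J+1}\Pi_{k-J-1}\,Y_{k-J}\cdots Y_k .$$

Define $q_k^*=q_k$ if $z=0$, and $q_k^*=1$ otherwise. In both cases $q_k^*$ is nonincreasing and $|q_k|\le q_k^*\le1$. We claim that for $k\ge J+3$,
$$q_k=\sum_{j=0}^J(-1)^j\mu_j\,q_{k-j-1}+O(\rho\,q^*_{k-J-2}).\tag{5.3}$$

In the $j$-th term of the identity, condition on $\mathcal G_{k-j-1}$ and apply (iii). Bound the last term by $|\Pi_{k-J-2}|\,|Y_{k-J}\cdots Y_k|$, condition on $\mathcal G_{k-J-2}$, and apply (iii) and (5.2).

It remains to check the height condition in (iii). If $z=0$, then by (ii) it holds wherever the relevant factor $\Pi_i$ is nonzero. The errors are therefore proportional to $q_i$. For general $z$, the condition fails with probability at most $m\{h>\log(1/\delta)-1\}\ll\delta$. This proves (5.3).

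### Step 3. Solving the recursion

Put $\theta=e^{\mathfrak bL}=1+O(\nu)$. By Lemma 4 and (i),
$$q_k=e^{\mathfrak a}\theta^k+O(\rho)\qquad(1\le k\le J+3).\tag{5.4}$$
Let
$$f(x)=x^{J+1}-\sum_{j=0}^J(-1)^j\mu_jx^{J-j}.$$
Inserting (5.4) into (5.3) with $k=J+3$ shows that $f(\theta)=O(\rho)$. The coefficients of $f$ differ from those of $x^J(x-1)$ by $O(\nu)$. Hence
$$f(x)=(x-\theta)(x^J+d_1x^{J-1}+\dots+d_J)+f(\theta),\qquad d_i=O(\nu).$$
Put $e_k=q_k-\theta q_{k-1}$. Then (5.3) gives a constant $C_1$ such that
$$|e_k|\le C_1\nu\max_{1\le i\le J}|e_{k-i}|+C_1\rho\,q^*_{k-J-2}\qquad(k\ge J+3).$$

We claim that, for a constant $C_2$ and all large $u$,
$$|e_k|\le C_2\rho\,q^*_{k-1}\qquad(k\ge2).\tag{5.5}$$
By (5.4), we can choose $C_2\ge2^{J+2}C_1$ so that this holds for $k\le J+2$. Suppose it holds for all indices below $k$. For large $u$, it implies $q_i^*\ge q^*_{i-1}/2$ for $2\le i<k$. Hence
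$$|e_k|\le\big(2^JC_1C_2\nu+2^{J+1}C_1\big)\rho\,q^*_{k-1}\le C_2\rho\,q^*_{k-1},$$
provided $2^{J+1}C_1\nu\le1$. The conditions on $u$ do not depend on $k$, so (5.5) follows by induction.

### Step 4. Theorem A

Take $z=0$. By (5.5), $q_k/q_{k-1}=\theta(1+O(\rho))$. Together with (5.4), this gives
$$\log q_{k_0}=\mathfrak bT-c_n\lambda+O(\nu^2+\rho T/u).\tag{5.6}$$
By (ii) and (5.1),
$$Q_{u-n\delta}(T)\le q_{k_0}\le Q_{u+n\delta}(T).$$
For $T\ge2K_3u$, apply these two statements at the levels $u\pm2n\delta$ in place of $u$. This bounds $Q_u(T)$ from both sides. The change of level alters the main terms of (5.6) by $O(\delta\lambda(T+1))$, which is absorbed in the error. Case I gives (1.1), and Case II gives (1.2).

### Step 5. Theorem B

Work in Case I with $\lambda T\le\Lambda$. Then $|\theta|^k\ll_\Lambda1$ for $k\le k_0$. By (i), (5.4) and (5.5),
$$\mathbb Ez^{N_u([0,T])}=\theta^{k_0-1}q_1+\sum_{k=2}^{k_0}\theta^{k_0-k}e_k+O(k_0\delta)=e^{\mathfrak a+\mathfrak bT}+O_\Lambda(k_0\rho).$$
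Both $k_0\rho$ and $\nu^2$ are $O_\Lambda(u^2e^{-u}\lambda)$. This proves (1.3).

If $\lambda T=\tau$, the right side of (1.3) equals
$$e^{\omega\tau}\Big(1+\frac{c_n\tau\omega-\ell\tau^2\omega^2}{T}\Big)+O_\tau\Big(\frac{\log^2T}{T^{1+1/n}}\Big).$$
Cauchy's formula on $|z|=1$ now gives (1.4). ∎

## 6. Proof of Corollary C

Here we use $\Gamma$ and $\mathcal H$ as in the statement, without the normalization of §2.

Suppose $h(x)$ is large and is realized by $H=\{y>1\}$. All lifts of $x_0$ lie in $\{y\le1\}$, and a $\Gamma_H$-orbit of lifts lies on $\partial H$. Since
$$\cosh d\big((\xi,e^h),(\xi',1)\big)=\cosh h+\tfrac12e^{-h}|\xi-\xi'|^2,$$
we get
$$h(x)\le d(x_0,x)\le h(x)+O(e^{-2h(x)}).$$
For large $u$, the probability that $d(x_0,\gamma_v(t))\le u$ on $[0,T]$ therefore lies between $Q_{u-Ce^{-2u}}(T)$ and $Q_u(T)$. When $n=1$, this change of level alters the main terms of (1.1) by $O(\lambda^3(T+1))$. This proves the first assertion.

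The group $\Theta$ is generated by $z\mapsto z+2$ and $z\mapsto-1/z$, and has $V=\pi$. As in [KLL], consider the reflection
$$z\mapsto\frac{\bar z+1}{\bar z-1}.$$
It commutes with $z\mapsto-1/z$ and conjugates $z\mapsto z+2$ to $z\mapsto2-1/z$, so it normalizes $\Theta$. It fixes $i$ and exchanges the cusps $\infty$ and $1$.

For $x_0=\Theta i$, the family $\mathcal H$ therefore consists of the translates of $\{\operatorname{Im}z>1\}$ and of its mirror image, the horoball of diameter $2$ at $1$. The horoball at a reduced fraction $p/q$ has diameter $1/q^2$ if $pq$ is even, and $2/q^2$ if $pq$ is odd. Each cusp has $A_H=2$. Hence $A=4$ and
$$\lambda=\frac{4}{\pi^2}e^{-u}.$$

By symmetry, the two cusps contribute equally to $Z$. Counting fractions modulo $2$, with $\varphi$ Euler's function, gives
$$Z(s)=2\Big(2\sum_{q\text{ even}}\frac{\varphi(q)}{q^{2s}}+(1+2^s)\sum_{q\text{ odd}}\frac{\varphi(q)}{q^{2s}}\Big).$$
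The sum over all $q$ is $\zeta(2s-1)/\zeta(2s)$. By the Euler product, the even $q$ contribute the proportion $1/(4^s-1)$. Hence
$$Z(s)=2\cdot\frac{2^s(2^s+2)}{2^s+1}\cdot\frac{\zeta(2s-1)}{\zeta(2s)},\qquad b=2\gamma_0-2\frac{\zeta'(2)}{\zeta(2)}+\frac56\log2 .$$
For $u=\log(4Ty/\pi^2)$, we obtain $\lambda=1/(Ty)$ and $\ell=2\log(Ty)+\kappa_\Theta$. Substituting in (1.1) and exponentiating proves the formula for $P_T(y)$. ∎

## 7. Proof of Theorem D

Put $\mathcal E(u)=\limsup_{T\to\infty}T^{-1}\log Q_u(T)$. We show that for large $u$ and every $\epsilon\in(0,1)$,
$$n+\mathcal E(u)\le\dim_H\mathrm{Bad}_u\le n+\mathcal E(u+3\epsilon).\tag{7.1}$$
Theorem A then gives both expansions on letting $\epsilon\to0$.

For $x=\Gamma g$, define the compact sets
$$E_T(x,u)=\{\xi\in\overline{\mathbb B}: h(\gamma_{g\mathbf n_\xi}(t))\le u\text{ for }0\le t\le T\},\qquad E_\infty(x,u)=\bigcap_TE_T(x,u).$$

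**Upper bound.** Fix $x$, and let $\mathcal U_T$ be the $\epsilon e^{-T}$-neighbourhood of $E_\infty(x,u+\epsilon)$. Let $\xi\in\mathcal U_T$, and let $p$ lie in a small neighbourhood of the identity in $P$ that depends only on $\epsilon$. Then the geodesic of $x\mathbf n_\xi p$ satisfies $h\le u+3\epsilon$ on $[0,T]$.

The map $(\xi,p)\mapsto x\mathbf n_\xi p$ is a local diffeomorphism. On compact sets it has bounded multiplicity and Jacobian bounded below. Therefore
$$\operatorname{vol}\mathcal U_T\ll_{x,\epsilon}Q_{u+3\epsilon}(T).$$
So $E_\infty(x,u+\epsilon)$ has upper box dimension at most $n+\mathcal E(u+3\epsilon)$.

The set $\mathrm{Bad}_u\setminus\{\infty\}$ is covered by the countably many sets $gE_\infty(\Gamma g,u+\epsilon)$, where $g=\mathbf n_{\xi_0}a_j$ with $\xi_0\in\mathbb Q^n$ and $j\in\mathbb N$. This proves the upper bound.

**Lower bound.** Let $s>\dim_H\mathrm{Bad}_u$. For $x=\Gamma g$, the compact set $E_\infty(x,u)$ lies in $g^{-1}\mathrm{Bad}_u$. It is therefore covered by finitely many open balls $B(\xi_i,e^{-t_i})$ with
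$$t_i\ge1,\qquad\sum_ie^{-st_i}\le1 .$$
By compactness, the same balls cover $E_T(x',u)$ for all large $T$ and all $x'$ near $x$. Moreover, $E_0(x,u)$ is empty for $x$ outside a compact set. Hence there is $T_0$ such that every $E_{T_0}(x,u)$ has a cover of this kind with all $t_i\le T_0$.

For $T\ge T_0$, rescaling these balls gives
$$\operatorname{vol}E_T(x,u)\le\sum_ie^{-nt_i}\operatorname{vol}E_{T-t_i}(x\mathbf n_{\xi_i}a_{t_i},u).$$
Thus $F(T)=e^{(n-s)T}\sup_x\operatorname{vol}E_T(x,u)$ satisfies
$$F(T)\le\sup_{T-T_0\le T'\le T-1}F(T')\qquad(T\ge T_0),$$
and so $F$ is bounded. By invariance of $m$,
$$Q_u(T)\operatorname{vol}\mathbb B=\int\operatorname{vol}E_T(x,u)\,dm(x)\le F(T)\,e^{(s-n)T}.$$
Hence $s\ge n+\mathcal E(u)$, which completes the proof of (7.1).

**The modular group.** For $\mathrm{PSL}_2(\mathbb Z)$ with the Ford horoballs, we have $A=1$, $V=\pi/3$ and $Z(s)=\zeta(2s-1)/\zeta(2s)$. The vertical geodesic ending at $x$ meets the horoball $H(u)$ at $p/q$ exactly when $|x-p/q|<e^{-u}/(2q^2)$.

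For $t=2e^u$, the set $\mathrm{Bad}_u$ therefore consists of the irrationals with $\limsup_q1/(q\|qx\|)\le t$. Here $\lambda=6/(\pi^2t)$ and $\ell=2(\log t+\kappa_0)$, which gives the last formula. ∎
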